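# A Short Proof of the Linking Criterion for Attack Detection in Cyber-Physical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main structural theorem of Pasqualetti, Dörfler, and Bullo asserts that a descriptor system with parameters in a polytope is generically left-invertible exactly when its inputs can be joined to its outputs by disjoint paths. This paper gives a short, self-contained proof of the criterion. Instead of deleting the edges off the paths, we amplify the edges on them, and we read off one leading coefficient. First, we prove necessity as originally stated. Second, we prove sufficiency, which is false as originally stated, under two assumptions. They accommodate independent, symmetric, and Laplacian weights. Third, we give a brief proof of the companion characterization of undetectable attacks by invariant zeros. Finally, we show by examples that neither assumption can be dropped.

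## I. Introduction

An attack on a *cyber-physical system* can be modeled as an unknown input. A monitor that knows the initial state can detect every attack precisely when the system is left-invertible. The interconnections of a network are usually better known than its numerical parameters, so one would like to decide left-invertibility from a graph. The difficulty is that physical parameters are tied together. In a power grid, for instance, one susceptance enters four entries of the system matrix.

Pasqualetti, Dörfler, and Bullo address this question in their main result [1, Theorem 5.3]. They consider a structurally regular descriptor system whose parameters range over a polytope. They assert that it is left-invertible for a dense set of parameters if and only if its graph contains disjoint paths from all the inputs to the outputs. This *linking criterion* is our subject.

**Related work.** For state space systems with independent parameters the criterion is due to van der Woude [2]. The shortest proof known to us in that setting obtains necessity from the correspondence between matchings and linkings [3], [4]; see [5] for a recent instance. It obtains sufficiency by deleting all edges off the linking, as in [6]. Constrained weights have been treated with heavier tools. In [7] symmetric matrices are handled through path expansions of determinants and Menger's theorem. Minors of Laplacians are expanded over forests in [8], and minors of their Schur complements are expanded over systems of disjoint paths in [9].

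The proof in [1] combines a lemma on polytopes and algebraic varieties, a Schur complement, edge deletion, and a theorem on cycle families [10]. Edge deletion, however, may leave the polytope or destroy regularity. For an unknown initial state, [1, Theorem 4.5] characterizes undetectable attacks by invariant zeros, and takes the key equivalence from [11].

**Contributions.** First, we prove the linking criterion from the expansion of a determinant and the fact that a nonzero polynomial vanishes on no open set. The necessity argument is the classical one of [3], [4]. The step that we have not found elsewhere is the amplification of the linking. It leaves all other edges untouched, so the ties among their parameters need no analysis, and it requires no enumeration of cycles, paths, or forests. For independent parameters the classical proof is about as short as ours. The simplification concerns constrained parameters, which are the point of the theorem in [1].

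Second, we correct the statement. The "if" half of [1, Theorem 5.3] cannot be proved as printed, because it is false. It can fail with unconstrained parameters, and it can fail for the power network model of [1]. We prove it under two explicit assumptions. We then recover it for every full-dimensional polytope, once the equations are suitably ordered, and for power networks attacked through their power balances and sensors.

Third, we prove the characterization by invariant zeros without appeal to [11]. The argument adapts the familiar idea that a trajectory spans a controlled invariant subspace [12].

**Paper organization.** Section II sets up the model. Section III proves the linking criterion, and Section IV treats an unknown initial state. Section V contains the counterexamples, and Section VI concludes.

## II. Mathematical Model and Assumptions

**Model of the system.** We study the descriptor system

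$$
E\dot x=Ax+Bu,\qquad y=Cx+Du, \tag{1}
$$

with state $x(t)\in\mathbb R^n$, attack $u(t)\in\mathbb R^m$, and output $y(t)\in\mathbb R^p$. Its system matrix is

$$
P=\begin{bmatrix}Q&-B\\ C&D\end{bmatrix},\qquad Q=sE-A .
$$

Ranks and determinants are taken over the rational functions of $s$. The system is *regular* if $\det Q\ne0$. As in [1], it is *left-invertible* if it is regular and $P$ has full column rank.

**Model of the structure.** A *structured system* declares some entries of $E,A,B,C,D$ to be fixed zeros. The remaining entries form a vector in $\mathbb R^d$, called a *realization*, which we identify with its matrix $P$. The *admissible* realizations form a convex set $\mathbb S\subseteq\mathbb R^d$, for instance a polytope. The system is *structurally left-invertible* if the left-invertible realizations are dense in $\mathbb S$.

Let $\mathcal U$, $\mathcal X$, $\mathcal Y$ be the sets of inputs, states, and outputs. Label the columns of $P$ by $\mathcal X\cup\mathcal U$ and its rows by $\mathcal X\cup\mathcal Y$. The graph of the system has an edge $j\to i$ whenever $P_{ij}$ is not a fixed zero. A *linking* is a set of $m$ vertex-disjoint simple paths from $\mathcal U$ to $\mathcal Y$.

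For $R\subseteq\mathcal X$, let $Q_{RR}$ be the corresponding principal submatrix of $Q$, with determinant $1$ if $R$ is empty. For sufficiency we assume the following:

- **(S1)** For each $R\subseteq\mathcal X$, some admissible realization has $\det Q_{RR}\neq0$.
- **(S2)** For each edge $j\to i$ with $i\ne j$, some two admissible realizations differ in the entry $P_{ij}$ and agree outside the positions $(i,i)$, $(i,j)$, $(j,i)$, $(j,j)$.

The case $R=\mathcal X$ of (S1) is the non-degeneracy hypothesis of [1]. Assumption (S1) is automatic if $E=I$. Assumption (S2) says that each edge can be tuned with side effects confined to its two endpoints. It allows independent weights, symmetric weights, and directed or undirected Laplacian weights.

**Remark 1 *(Comparison with edge deletion).*** Suppose that $\mathbb S$ is closed under deleting an edge between distinct vertices, and contains a realization in which all edges and all diagonal entries of $Q$ are nonzero. This is the natural setting for the deletion argument of [1]. Deleting one edge gives (S2), and deleting all of them gives (S1). $\square$

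## III. Graph Theoretic Conditions for a Known Initial State

### A. The linking criterion

**Theorem 3.1 *(Linking criterion).*** *Let the admissible set $\mathbb S$ be convex, and let (S1) and (S2) hold. The system is structurally left-invertible if and only if its graph has a linking. Moreover, the "only if" part needs no assumption: without a linking, no realization is left-invertible.*

The idea is visible on a path $u\to x_1\to x_2\to x_3\to y$ in a network where $Q$ contains a Laplacian. Raising the four weights along the path by $t$ adds to $P$ the block

$$
t\begin{bmatrix}1&1&-1&0\\0&-1&2&-1\\0&0&-1&1\\0&0&0&1\end{bmatrix}
$$

in the rows $x_1,x_2,x_3,y$ and the columns $u,x_1,x_2,x_3$. The edges of the path lie on the diagonal. All the side effects lie above it, so they cannot change the determinant of the block.

*Proof of Theorem 3.1:* *(Only if)* If $P$ has full column rank, the expansion of some maximal minor has a nonzero term. This term gives an injective map $\sigma:\mathcal X\cup\mathcal U\to\mathcal X\cup\mathcal Y$ such that every $v\to\sigma(v)$ is an edge. Starting from each input, apply $\sigma$ until an output is reached. No vertex is met twice. Indeed, if $\sigma^a(u)=\sigma^b(u')$ with $a\le b$, then $u=\sigma^{b-a}(u')$, and since no input is a value of $\sigma$, we get $a=b$ and $u=u'$. Hence the $m$ sequences terminate and form a linking.

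*(If)* List the edges of a linking as $j_1\to i_1,\dots,j_\ell\to i_\ell$, path after path, each from input to output. Let $R$ be the set of states off the linking. Let $\Delta(P)$ be the maximal minor with rows $i_1,\dots,i_\ell,R$ and columns $j_1,\dots,j_\ell,R$, in this order.

For each listed edge take the difference of the two realizations in (S2), and let $N$ be the sum of these $\ell$ differences. Then $N$ vanishes in the rows and columns $R$. Row $i_a$ of $N$ involves only $i_a$ and its neighbors on its path, so it vanishes in the columns $j_b$ with $b<a$. Only the $a$-th difference contributes to the entry $(i_a,j_a)$, which is therefore nonzero. Thus $T=(N_{i_aj_b})_{a,b}$ is upper triangular and nonsingular.

By (S1), choose $P_0\in\mathbb S$ whose block $Q_{RR}$ is nonsingular. With stars denoting blocks independent of $t$,

$$
\Delta(P_0+tN)=\det\begin{bmatrix}tT+*&*\\ *&Q_{RR}\end{bmatrix}
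=t^\ell\,\det T\,\det Q_{RR}+\text{lower powers of }t. \tag{2}
$$

So $\Delta(P_0+tN)\neq0$ for some real $t$, and $P_0+tN$ lies in the affine hull $H$ of $\mathbb S$.

Both $\Delta$ and, by (S1), $\det Q$ are therefore nonzero polynomials on $H$, with coefficients in $\mathbb R[s]$. Their product vanishes on no nonempty open subset of $H$. Since $\mathbb S$ is convex, its interior relative to $H$ is dense in it. Hence the realizations with $\Delta\cdot\det Q\ne0$ are dense in $\mathbb S$, and they are left-invertible. $\blacksquare$

Notice that (S2) is used only for the edges of one linking, and (S1) only for $\mathcal X$ and for the set of states off that linking.

### B. Independent parameters

Reordering the state equations does not affect left-invertibility, but it does change the graph. For a full-dimensional polytope, fixing this order is the only correction that [1, Theorem 5.3] needs.

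**Corollary 3.2 *(Full-dimensional polytopes).*** *Let $\mathbb S$ be convex with nonempty interior in $\mathbb R^d$, and let some realization be regular. The state equations can be ordered so that no diagonal entry of $Q$ is a fixed zero. For every such order, the system is structurally left-invertible if and only if its graph has a linking.*

*Proof:* A nonzero term of $\det Q$ provides the order. For any such order, each $\det Q_{RR}$ is a nonzero polynomial in the parameters, as one sees by setting the off-diagonal entries to zero. It cannot vanish on the interior of $\mathbb S$, which gives (S1). Changing one coordinate of an interior point gives (S2). $\blacksquare$

### C. Power networks

Consider a connected network with at least one generator and one bus. Let $\mathcal L$ be its susceptance Laplacian, partitioned by generators (g) and buses (l). With attacks on the power balances and the sensors, the model of [1] reads

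$$
\begin{aligned}
\dot\delta&=\omega,\\
M_{\rm g}\dot\omega&=-\mathcal L_{\rm gg}\delta-D_{\rm g}\omega-\mathcal L_{\rm gl}\theta+B_\omega u,\\
0&=-\mathcal L_{\rm lg}\delta-\mathcal L_{\rm ll}\theta+B_\theta u,\\
y&=C_\delta\delta+C_\omega\omega+C_\theta\theta+Du .
\end{aligned}\tag{3}
$$

The susceptances and the diagonal entries of the diagonal matrices $M_{\rm g}$, $D_{\rm g}$ range over the positive reals. The input and output matrices have arbitrary zero patterns and independent entries.

**Corollary 3.3 *(Power networks).*** *The system (3) is structurally left-invertible if and only if its graph has a linking.*

*Proof:* Only sufficiency needs an argument. Eliminating $\omega=s\delta$ does not affect regularity or full column rank. It leaves a system matrix $P'$, linear in the parameters, with state block

$$
Q'=\operatorname{blkdiag}(s^2M_{\rm g}+sD_{\rm g},\,0)+\mathcal L .
$$

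The graph of $P'$ is obtained by merging each $\delta_i$ with $\omega_i$. A path from an input can enter $\delta_i$ only from $\omega_i$, so a linking survives the merging.

At $s=1$ the matrix $Q'$ is positive definite, which gives (S1). Changing the susceptance between $i$ and $j$ adds a multiple of $(e_i-e_j)(e_i-e_j)^{\mathsf T}$ to $Q'$, and each input or output edge has its own parameter. This gives (S2). The proof of Theorem 3.1 makes no use of the degree in $s$, so it applies to $P'$. $\blacksquare$

## IV. Algebraic Conditions for an Unknown Initial State

A *trajectory* is a solution $(x,u)$ of (1) on $t\ge0$, with $x$ continuously differentiable and $u$ continuous. A nonzero attack $u$ is *undetectable* if some trajectory with input $u$ has the same output as some trajectory with zero input. The system is *observable* if $u=0$ and $y=0$ force $x=0$.

An attack set $K\subseteq\{1,\dots,n+p\}$ lists the state and output equations that the attacker may corrupt. Accordingly, $\left[\begin{smallmatrix}B\\ D\end{smallmatrix}\right]$ consists of the columns of the identity indexed by $K$. We write $\|v\|_0$ for the number of nonzero entries of $v$.

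**Theorem 4.1 *(Undetectable attacks and invariant zeros).*** *For the system (1) and an attack set $K$, these two statements are equivalent:*

1. *some nonzero trajectory has $y=0$;*
2. *there are $s\in\mathbb C$, $x\in\mathbb C^n\setminus\{0\}$, and $g\in\mathbb C^{|K|}$ with $(sE-A)x=Bg$ and $Cx+Dg=0$.*

*If the system is observable, they hold if and only if $K$ admits an undetectable attack. In that case, for $1\le k\le n+p$, some attack set of size $k$ admits an undetectable attack if and only if $\|(sE-A)x\|_0+\|Cx\|_0\le k$ for some $s\in\mathbb C$ and $x\in\mathbb C^n\setminus\{0\}$.*

This is [1, Theorem 4.5] with three points made precise. First, $x$ and $g$ must be allowed to be complex, since for $E=I$ real vectors would miss every nonreal zero. Second, an unobservable mode satisfies statement 2 with $g=0$, which is not an attack. Third, an attack need not use all of $K$, so the count is an inequality.

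*Proof of Theorem 4.1:* Write $P=sF-G$ with constant matrices $F$ and $G$. The trajectories $z=(x,u)$ with $y=0$ are those satisfying $\frac{d}{dt}(Fz)=Gz$.

Let $z\neq0$ be such a trajectory, and let $V$ be the span of its values. Since $Fz(t)$ stays in the subspace $FV$, so does its derivative $Gz(t)$. Hence $GV\subseteq FV$, so $G=FL$ on $V$ for some linear map $L:V\to V$. A complex eigenvector $v=(x,g)$ of $L$, with eigenvalue $s$, satisfies $(sF-G)v=0$. Here $x\ne0$, because $\left[\begin{smallmatrix}B\\ D\end{smallmatrix}\right]$ is injective. Conversely, given such $s$ and $v$, the real or the imaginary part of $e^{st}v$ is a nonzero trajectory with $y=0$.

By subtracting trajectories, a nonzero attack is undetectable exactly when it is the input of a trajectory with $y=0$. Under observability, every nonzero trajectory with $y=0$ has a nonzero input. Finally, statement 2 says that the vector $((sE-A)x,\,-Cx)$ is supported in $K$, which gives the count. $\blacksquare$

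## V. Illustrative Examples

Each example below satisfies the hypotheses of [1, Theorem 5.3] and has a linking, yet has no left-invertible realization.

### A. An example violating only (S1)

Let $\mathbb S=\mathbb R^4$ parametrize the system

$$
0=a\,x_2+\beta u,\qquad 0=b\,x_1,\qquad y=\gamma\,x_1 .
$$

Here $\det Q=-ab$, so the pencil is structurally non-degenerate. Assumption (S2) holds, and $u\to x_1\to y$ is a linking. However, the columns $x_2$ and $u$ of $P$ are both supported in the first row, so $P$ never has full column rank. Assumption (S1) fails for $R=\{x_2\}$.

After the two state equations are exchanged, the graph has no path from $u$ to $y$, in agreement with Corollary 3.2.

### B. An example violating only (S2)

In the power network (3), let the attack act only on the first equation, as $\dot\delta=\omega+u$, and let $y=\omega$. The paths $u_i\to\delta_i\to\omega_i\to y_i$ form a linking. Assumption (S1) holds, because the leading coefficient in $s$ of $\det Q_{RR}$ is a product of inertias and a principal minor of the positive definite matrix $\mathcal L_{\rm ll}$.

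However, $\mathcal L\mathbf 1=0$ for the all-ones vector $\mathbf 1$, so

$$
(\delta,\omega,\theta,u)=(\mathbf 1,\,0,\,\mathbf 1,\,s\mathbf 1)
$$

lies in the kernel of $P$ for every admissible realization. In words, the attacker rotates all angles together, and no frequency sensor responds. Assumption (S2) fails because the susceptance between a generator and its bus involves the three vertices $\delta_i$, $\omega_i$, $\theta_i$.

If the unit coefficients are replaced by positive parameters, the same vector works after its last block is rescaled. The rank deficiency then extends to the closure of the parameter set, which is a polyhedral cone of exactly the form assumed in [1].

## VI. Conclusion

We have reduced the linking criterion for descriptor systems with constrained parameters to two observations. A nonzero term of a maximal minor traces out a linking, and amplifying a linking produces the nonzero leading coefficient in (2). Necessity holds for every parameter set. Sufficiency fails for general polytopes, and it holds under (S1) and (S2), neither of which can be omitted.

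## References

[1] F. Pasqualetti, F. Dörfler, and F. Bullo, "Attack detection and identification in cyber-physical systems – Part I: Models and fundamental limitations," arXiv:1202.6144, 2012.

[2] J. W. van der Woude, "A graph-theoretic characterization for the rank of the transfer matrix of a structured system," *Math. Control Signals Systems*, vol. 4, pp. 33–40, 1991.

[3] A. W. Ingleton and M. J. Piff, "Gammoids and transversal matroids," *J. Combin. Theory Ser. B*, vol. 15, pp. 51–68, 1973.

[4] K. Murota, *Matrices and Matroids for Systems Analysis*. Springer, 2000.

[5] N. Weaver, "Linear and matrix generalizations of some combinatorial min-max theorems," arXiv:2605.30048, 2026.

[6] A. S. Bazanella, M. Gevers, J. M. Hendrickx, and A. Parraga, "Identifiability of dynamical networks: which nodes need be measured?" arXiv:1709.04398, 2017.

[7] S. Sullivant, K. Talaska, and J. Draisma, "Trek separation for Gaussian graphical models," *Ann. Statist.*, vol. 38, pp. 1665–1685, 2010.

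[8] S. Chaiken, "A combinatorial proof of the all minors matrix tree theorem," *SIAM J. Algebraic Discrete Methods*, vol. 3, pp. 319–329, 1982.

[9] E. B. Curtis, D. Ingerman, and J. A. Morrow, "Circular planar graphs and resistor networks," *Linear Algebra Appl.*, vol. 283, pp. 115–150, 1998.

[10] K. J. Reinschke, "Graph-theoretic approach to symbolic analysis of linear descriptor systems," *Linear Algebra Appl.*, vol. 197–198, pp. 217–244, 1994.

[11] T. Geerts, "Invariant subspaces and invertibility properties for singular systems: The general case," *Linear Algebra Appl.*, vol. 183, pp. 61–88, 1993.

[12] W. M. Wonham, *Linear Multivariable Control: A Geometric Approach*, 3rd ed. Springer, 1985.
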